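\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hg}{\mathcal H_g}
\newcommand{\Hs}{\mathcal H_{g,\ast}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rea}{Re}

\title[Entanglement by a single extension]{Entanglement principle for nonlocal parabolic operators by a single extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
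We give a short proof of the entanglement principle of Lai, Lin and Yan for fractional powers of $\p_t-\Delta_g$. A cosine transform of the resolvent turns the whole fractional relation into the vanishing of the Cauchy data of one solution of a heat equation with an extra space variable. Classical unique continuation shows that this solution is zero. The powers then separate by comparing orders of vanishing in the resolvent parameter. No heat kernel bound, moment problem, interpolation theorem or fractional unique continuation theorem is used. Smoothness of the functions is not needed, so the same statement gives uniqueness in the associated Calder\'on problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inverse problems for fractional equations often have stronger answers than their local counterparts. The basic example is due to Ghosh, Salo and Uhlmann \cite{GSU20}, who determined the potential in a fractional Schr\"odinger equation from partial exterior data. They relied on the \emph{unique continuation property} (UCP): for $0<s<1$, a nonzero function $u$ cannot vanish together with $(-\Delta)^su$ on a nonempty open set. Later work covered variable coefficients \cite{GLX17} and single measurements \cite{GRSU20}.

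The \emph{entanglement principle} is the corresponding statement for several powers acting on several functions. Feizmohammadi, Krupchyk and Uhlmann \cite{FKU24} discovered it on closed manifolds. It has since been proved on Euclidean space \cite{FL24,LL26}, on hyperbolic space \cite{Lin26}, and for nonlocal parabolic operators by Lai, Lin and Yan \cite{LLY25}. This article gives a simpler proof of the parabolic theorem, under weaker hypotheses.

\subsection{Mathematical formulations and main results}

Let $n\ge1$, and let $g=(g_{jk}(x))$ be a smooth Riemannian metric on $\R^n$ such that, for some $\theta\in(0,1)$,
\begin{equation}\label{ellipticity}
\theta|\xi|^2\le\sum_{j,k=1}^ng_{jk}(x)\xi_j\xi_k\le\theta^{-1}|\xi|^2,\qquad x,\xi\in\R^n.
\end{equation}
We write $\Delta_g$ for the Laplace--Beltrami operator and
\[
\Hg:=\p_t-\Delta_g .
\]
The powers $\Hg^\alpha$ are defined by Balakrishnan's formula, which is recalled in \eqref{def}. We fix $T>0$ and put $A_T:=A\times(-T,T)$ for $A\subset\R^n$.

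\subsubsection{Previous work on nonlocal parabolic inverse problems}

For one power $\Hg^s$, the UCP and the recovery of a potential were obtained in \cite{LLR20} for the Euclidean metric and in \cite{BS24} for variable coefficients. Both papers use Carleman estimates for a degenerate extension problem.

For several powers, the only proof that we know is that of \cite{LLY25}. It applies all integer powers of $\Hg$ to the fractional relation and integrates by parts in the semigroup parameter, with Gaussian bounds controlling the boundary terms. The resulting moment identities are decoupled by \cite[Proposition 3.1]{FKU24}, which rests on a Carlson-type interpolation theorem and on the poles of Gamma functions. The fractional UCP of \cite{LLR20,BS24} and a classical parabolic UCP finish the argument. The inverse problem needs a second proof for rough functions, which uses mollification and bounds for derivatives of the heat kernel.

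The work closest in method to ours is that of Lin and Liu \cite{LL26} on elliptic operators $L$. They show that a fractional relation on an open set is equivalent to the vanishing there of
\[
\sum_k b_k\sin(\pi\alpha_k)\lambda^{\alpha_k}(L+\lambda)^{-1}u_k\qquad\text{for all }\lambda>0,
\]
and they separate the terms at $\lambda=0$. They reach this identity through a moment problem, which an exponential off-diagonal estimate makes determinate.

\subsubsection{Main results}

The orders are subject to the same condition as in \cite{FKU24,LLY25}.

\begin{assumption}\label{orders}
The numbers $\alpha_1<\dots<\alpha_N$ lie in $(0,\infty)\setminus\N$, and $\alpha_j-\alpha_k\notin\Z$ whenever $j\ne k$.
\end{assumption}

\begin{theorem}[Entanglement principle]\label{thm:ent}
Let $\cO\subset\R^n$ be nonempty and open, let $N\in\N$ and $b_1,\dots,b_N\in\C\setminus\{0\}$, and let Assumption~\ref{orders} hold. Let $u_1,\dots,u_N$ be functions on $\R^n\times(-\infty,T)$ such that, for some $\delta>0$,
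\begin{equation}\label{decay}
e^{-\delta t}u_k\in L^2\big(\R^n\times(-\infty,T')\big)\qquad\text{for every }T'<T.
\end{equation}
If
\begin{equation}\label{relation}
u_1=\dots=u_N=0\quad\text{and}\quad\sum_{k=1}^Nb_k\Hg^{\alpha_k}u_k=0\qquad\text{in }\cO_T,
\end{equation}
then $u_1=\dots=u_N=0$ in $\R^n_T$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{LLY25} it is assumed that $n\ge2$, that $u_k\in C^\infty((-\infty,T);\mathcal S(\R^n))$, and that each derivative of $u_k$ is bounded for $t\le-T$ by $e^{\delta t}$ times the modulus of a Schwartz function of $x$. The bound on $u_k$ itself, together with the continuity of $t\mapsto u_k(\cdot,t)\in L^2(\R^n)$, gives \eqref{decay} with $\delta/2$ in place of $\delta$. So Theorem~\ref{thm:ent} contains that theorem. It also contains the modified principle \cite[Proposition 4.1]{LLY25}, whose functions are square integrable and vanish for $t\le-T$.
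\end{remark}

The proof is built on the function
\[
U(x,t,y)=\int_0^\infty\cos(y\sqrt\lambda)\sum_{k=1}^Nb_k\sin(\pi\alpha_k)\lambda^{\alpha_k}(\Hg+\lambda)^{-1}u_k(x,t)\,d\lambda .
\]
Whatever the orders are, $U$ solves the heat equation $\p_tU=\Delta_gU+\p_y^2U$ over $\cO_T$. It is even in $y$, and its value at $y=0$ is $-\pi\sum_kb_k\Hg^{\alpha_k}u_k$. Hence its Cauchy data vanish, and $U=0$. It follows that the sum under the integral vanishes for each $\lambda$. The resolvents are analytic at $\lambda=0$ by \eqref{decay}, so Assumption~\ref{orders} prevents the terms from cancelling.

The weighted resolvent sum, the formula of Lemma~\ref{lem:resolvent} and the separation at $\lambda=0$ are parabolic versions of ideas in \cite[Sections 2--3]{LL26}. The new step is the extension $U$, which replaces both the off-diagonal estimates and the moment problem. It is in the spirit of the Caffarelli--Silvestre extension \cite{CS07,ST17}, and the introduction of \cite{FKU24} asks whether entanglement can be proved along such lines. Here one nondegenerate equation serves all the orders at once. Apart from textbook analysis, the proof uses only the classical UCP for the heat equation, stated as Theorem~\ref{thm:ucp}.

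For the inverse problem, let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $\Omega_e:=\R^n\setminus\overline\Omega$. Given $0<s_1<\dots<s_N<1$ and $b_1,\dots,b_N>0$, put $P:=\sum_kb_k\Hg^{s_k}$. For $V\in L^\infty(\Omega_T)$, consider
\begin{equation}\label{forward}
\begin{cases}
(P+V)u=0&\text{in }\Omega_T,\\
u=f&\text{in }(\Omega_e)_T,\\
u=0&\text{in }\R^n\times\{t\le-T\}.
\end{cases}
\end{equation}
When $0$ is not a Dirichlet eigenvalue of $P+V$, the Dirichlet-to-Neumann (DN) map is $\Lambda_Vf:=Pu|_{(\Omega_e)_T}$. The second main result of \cite{LLY25} follows directly from Theorem~\ref{thm:ent}.

\begin{theorem}[Global uniqueness]\label{thm:IP}
Let $W_1,W_2\subset\Omega_e$ be nonempty open sets. For $j=1,2$, let $V_j\in L^\infty(\Omega_T)$ be such that $0$ is not a Dirichlet eigenvalue of $P+V_j$. If $\Lambda_{V_1}f=\Lambda_{V_2}f$ in $(W_2)_T$ for all $f\in C_c^\infty((W_1)_T)$, then $V_1=V_2$ in $\Omega_T$.
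\end{theorem}

\subsection{Organization of the article}

Section~\ref{sec:prel} fixes the definitions. Theorem~\ref{thm:ent} is proved in Section~\ref{sec:ent} and Theorem~\ref{thm:IP} in Section~\ref{sec:IP}. Section~\ref{sec:DN} is needed only for the latter.

\section{Preliminaries}\label{sec:prel}

\subsection{Function spaces}

Let $Q:=\R^n\times(-\infty,T)$. For $\delta\ge0$, let $X_\delta$ be the space of functions on $Q$ that satisfy \eqref{decay}. Norms in $L^2$ are taken with the Riemannian volume $dV_g$, and by \eqref{ellipticity} they are equivalent to the Euclidean ones. We identify functions with distributions through the bilinear pairing $\ip u\phi=\int u\phi\,dV_g\,dt$. The transpose of $\Hg$ is then $\Hs:=-\p_t-\Delta_g$.

\subsection{The nonlocal parabolic operator}

The heat semigroup $e^{\tau\Delta_g}$ is a strongly continuous semigroup of real self-adjoint contractions on $L^2(\R^n)$, and its generator extends $\Delta_g|_{C_c^\infty}$. We use nothing else about it. For $u\in X_\delta$ and $\tau\ge0$, set
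\[
(e^{-\tau\Hg}u)(\cdot,t):=e^{\tau\Delta_g}\big(u(\cdot,t-\tau)\big).
\]
Let $\phi\in C_c^\infty(Q)$, extended by zero. Contractivity and the Cauchy--Schwarz inequality give
\begin{equation}\label{bound}
|\ip{e^{-\tau\Hg}u}{\phi}|\le\int_{-\infty}^T\|u(\cdot,t-\tau)\|_{L^2}\|\phi(\cdot,t)\|_{L^2}\,dt\le Ce^{-\delta\tau}\|\phi\|_{L^2}.
\end{equation}
Here and below, $C$ can be chosen uniformly for $\phi$ supported in a fixed compact set. By symmetry of the heat semigroup,
\begin{equation}\label{transpose}
\ip{e^{-\tau\Hg}u}{\phi}=\int_Qu(x,t)\,\big(e^{\tau\Delta_g}\phi(\cdot,t+\tau)\big)(x)\,dV_g\,dt .
\end{equation}
The right side can be differentiated in $\tau\ge0$, and we obtain
\begin{equation}\label{derivative}
\p_\tau\ip{e^{-\tau\Hg}u}{\phi}=-\ip{e^{-\tau\Hg}u}{\Hs\phi}.
\end{equation}

For $\alpha=m+s$ with $m\in\N\cup\{0\}$ and $0<s<1$, the distribution $\Hg^\alpha u$ is given by
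\begin{equation}\label{def}
\ip{\Hg^\alpha u}{\phi}:=\frac1{\Gamma(-s)}\int_0^\infty\ip{e^{-\tau\Hg}u-u}{\Hs^m\phi}\,\frac{d\tau}{\tau^{1+s}} .
\end{equation}
The integral converges absolutely, because the pairing in it is $O(\min\{\tau,1\})$ by \eqref{bound} and \eqref{derivative}. This is the definition used in \cite{LLY25}, namely Balakrishnan's formula \cite{Bal60} with $\Hg^{m+s}=\Hg^m\Hg^s$, paired with a test function.

For $\lambda>0$, define the resolvent by
\begin{equation}\label{laplace}
\ip{R_\lambda u}{\phi}:=\int_0^\infty e^{-\lambda\tau}\ip{e^{-\tau\Hg}u}{\phi}\,d\tau .
\end{equation}
From \eqref{bound}, and from \eqref{derivative} after one integration by parts, we get
\begin{equation}\label{resolvent}
|\ip{R_\lambda u}{\phi}|\le C\lambda^{-1}\|\phi\|_{L^2},\qquad(\Hg+\lambda)R_\lambda u=u\quad\text{in }Q.
\end{equation}

\subsection{Unique continuation for the heat equation}

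The following classical theorem is due to Mizohata \cite{Miz58}; see also \cite[Theorem 1.1]{SS87}.

\begin{theorem}\label{thm:ucp}
Let $\gamma$ be a smooth Riemannian metric on a connected open set $D\subset\R^d$, and let $I$ be a bounded open interval. Suppose that a distribution $w$ solves $(\p_t-\Delta_\gamma)w=0$ in $D\times I$ and vanishes in $D_0\times I$ for some nonempty open set $D_0\subset D$. Then $w=0$ in $D\times I$.
\end{theorem}

The references treat regular solutions. This is no restriction, since $\p_t-\Delta_\gamma$ is hypoelliptic (see, e.g., \cite{Hor67}) and so $w$ is smooth.

\subsection{The well-posedness and the Dirichlet-to-Neumann map}\label{sec:DN}

We recall the weak formulation of \eqref{forward} from \cite{LLR20,BS24,LLY25}. Put $s=s_N$, and let $\mathbf H^s$ be the space of $u\in L^2(\R^{n+1})$ with
\[
\|u\|_{\mathbf H^s}^2=\int_{\R^{n+1}}\big(1+|i\rho+|\xi|^2|\big)^s\,|\widehat u(\xi,\rho)|^2\,d\xi\,d\rho<\infty .
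\]
The closed subspace $Y:=\{v\in\mathbf H^s:\supp v\subset\overline{\Omega_T}\}$ embeds compactly in $L^2(\R^{n+1})$. It is contained in every $X_\delta$.

The Fourier transform in $t$ and the spectral theorem for $\Delta_g$ turn $\Hg$ into multiplication by a variable $\zeta$ with $\Rea\zeta\ge0$. They turn $\Hg^{s_k}$ into multiplication by $\zeta^{s_k}$, and the $L^2$ norm with weight $(1+|\zeta|)^s$ is equivalent to the norm of $\mathbf H^s$ \cite[Section 2]{BS24}. Hence
\[
B_V(u,w):=\ip{Pu}{w}+\int_{\Omega_T}Vuw\,dV_g\,dt
\]
is a bounded bilinear form on $\mathbf H^s$. Since $\Rea\zeta^{s_k}\ge\cos(\pi s_k/2)|\zeta|^{s_k}$, it satisfies
\[
\Rea B_V(v,\overline v)\ge c\|v\|_{\mathbf H^s}^2-C\|v\|_{L^2}^2\qquad\text{for some }c>0.
\]
The eigenvalue condition says that the map $v\mapsto B_V(v,\cdot)$ from $Y$ to $Y^*$ is injective. By the Lax--Milgram theorem and the Fredholm alternative, this map and its transpose $z\mapsto B_V(\cdot,z)$ are then isomorphisms.

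For $f\in C_c^\infty((\Omega_e)_T)$, the solution of \eqref{forward} is the unique $u\in f+Y$ with $B_V(u,w)=0$ for all $w\in Y$, and $\Lambda_Vf=Pu|_{(\Omega_e)_T}$. We have normalized $u$ to vanish for $t\ge T$, which does not affect $Pu$ for $t<T$. Finally, write $\check u(x,t):=u(x,-t)$. By \eqref{transpose}, \eqref{def} and density,
\begin{equation}\label{reversal}
\ip{Pu}{w}=\ip{P\check w}{\check u},\qquad u,w\in\mathbf H^s.
\end{equation}

\section{The entanglement principle}\label{sec:ent}

After shrinking $\cO$, we may assume in this section that it is a ball. We first express all the fractional powers through the same resolvent.

\begin{lemma}\label{lem:resolvent}
Let $u\in X_\delta$, $\delta\ge0$, vanish in $\cO_T$, and let $\phi\in C_c^\infty(\cO_T)$. Then, for $\lambda>0$ and $m\in\N\cup\{0\}$,
\begin{equation}\label{eigen}
\ip{R_\lambda u}{\Hs^m\phi}=(-\lambda)^m\ip{R_\lambda u}{\phi},\qquad|\ip{R_\lambda u}{\phi}|\le C\lambda^{-m-1}\|\Hs^m\phi\|_{L^2}.
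\end{equation}
Moreover, for $\alpha\in(0,\infty)\setminus\N$,
\begin{equation}\label{formula}
\ip{\Hg^\alpha u}{\phi}=-\frac{\sin(\pi\alpha)}\pi\int_0^\infty\lambda^\alpha\ip{R_\lambda u}{\phi}\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{resolvent}, $\Hg R_\lambda u=-\lambda R_\lambda u$ in $\cO_T$. Iterating gives the identity in \eqref{eigen}, and the bound in \eqref{resolvent} then gives the inequality.

Write $\alpha=m+s$ as in \eqref{def}, where now $\ip u{\Hs^m\phi}=0$. Insert $\tau^{-1-s}=\Gamma(1+s)^{-1}\int_0^\infty\lambda^se^{-\lambda\tau}\,d\lambda$. Since \eqref{def} converges absolutely, Fubini's theorem yields
\[
\ip{\Hg^\alpha u}{\phi}=\frac1{\Gamma(-s)\Gamma(1+s)}\int_0^\infty\lambda^s\ip{R_\lambda u}{\Hs^m\phi}\,d\lambda .
\]
Now \eqref{formula} follows from \eqref{eigen}, because $\Gamma(-s)\Gamma(1+s)=-\pi/\sin(\pi s)$ and $(-1)^m\sin(\pi s)=\sin(\pi\alpha)$.
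\end{proof}

The next statement is the main step. It shows that the fractional relation holds separately for each value of $\lambda$.

\begin{proposition}\label{prop:extension}
Let $u_1,\dots,u_N\in X_\delta$, $\delta\ge0$, satisfy \eqref{relation}. Then, for every $\lambda>0$,
\[
G_\lambda:=\sum_{k=1}^Nb_k\sin(\pi\alpha_k)\lambda^{\alpha_k}R_\lambda u_k=0\qquad\text{in }\cO_T.
\]
\end{proposition}

\begin{proof}
For $\phi\in C_c^\infty(\cO_T)$ and $y\in\R$, define
\[
h_\phi(y)=\ip{U(y)}{\phi}:=\int_0^\infty\cos(y\sqrt\lambda)\,\ip{G_\lambda}{\phi}\,d\lambda .
\]
The function $\ip{G_\lambda}{\phi}$ is continuous in $\lambda>0$. By \eqref{eigen}, it is $O(\lambda^{\alpha_1-1})$ at zero and rapidly decreasing at infinity. So $h_\phi$ is smooth and even, and for a fixed integer $m>\alpha_N$ we have
\begin{equation}\label{order}
|h_\phi(y)|\le C\big(\|\phi\|_{L^2}+\|\Hs^m\phi\|_{L^2}\big).
\end{equation}
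By \eqref{eigen}, \eqref{formula} and \eqref{relation},
\begin{equation}\label{cauchy}
h_\phi''(y)=\ip{U(y)}{\Hs\phi},\qquad h_\phi(0)=-\pi\sum_{k=1}^Nb_k\ip{\Hg^{\alpha_k}u_k}{\phi}=0,\qquad h_\phi'(0)=0 .
\end{equation}

Let $w$ equal $U$ for $y>0$ and $0$ for $y<0$. By \eqref{order}, $w$ is a distribution on $\cO_T\times\R$. For $\psi\in C_c^\infty(\R)$, \eqref{cauchy} gives
\[
\big\langle w,(\Hs-\p_y^2)(\phi\otimes\psi)\big\rangle=\int_0^\infty\big(h_\phi''\psi-h_\phi\psi''\big)\,dy=h_\phi(0)\psi'(0)-h_\phi'(0)\psi(0)=0 .
\]
The products $\phi\otimes\psi$ span a dense space of test functions, so
\[
(\p_t-\Delta_g-\p_y^2)w=0\qquad\text{in }\cO_T\times\R .
\]
This is the heat equation for the metric $g+dy^2$ on $\cO\times\R$. As $w$ vanishes for $y<0$, Theorem~\ref{thm:ucp} gives $w=0$. Thus the even function $h_\phi$ is identically zero. Substituting $\lambda=\mu^2$ shows that $h_\phi$ is the Fourier transform of the integrable function $\mu\mapsto|\mu|\ip{G_{\mu^2}}{\phi}$ on $\R$. Hence $\ip{G_\lambda}{\phi}=0$ for all $\lambda>0$.
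\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
\emph{Step 1: separating the orders.} Fix $\phi\in C_c^\infty(\cO_T)$. By \eqref{bound} and \eqref{laplace}, the functions $r_k(\lambda):=\ip{R_\lambda u_k}{\phi}$ extend holomorphically to $\Rea\lambda>-\delta$. Suppose that they are not all identically zero. For each nonzero one, write
\[
r_k(\lambda)=c_k\lambda^{m_k}\big(1+O(\lambda)\big),\qquad c_k\ne0,\quad m_k\in\N\cup\{0\}.
\]
By Assumption~\ref{orders}, the exponents $\alpha_k+m_k$ are pairwise distinct. If $\alpha_j+m_j$ is the smallest, then
\[
\lim_{\lambda\to0^+}\lambda^{-\alpha_j-m_j}\ip{G_\lambda}{\phi}=b_jc_j\sin(\pi\alpha_j)\ne0 .
\]
This contradicts Proposition~\ref{prop:extension}. So $r_k\equiv0$ for every $k$ and every $\phi$.

\emph{Step 2: conclusion.} Fix $k$. Since the Laplace transform is injective, \eqref{laplace} and Step~1 show that $e^{-\tau\Hg}u_k=0$ in $\cO_T$ for every $\tau>0$. In particular, for each $\tau>0$,
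\[
e^{\tau\Delta_g}u_k(\cdot,t_0)=0\quad\text{in }\cO\qquad\text{for almost every }t_0\in(-T,T-\tau).
\]
Discard the exceptional sets for rational $\tau$ and use continuity in $\tau$. We find that, for almost every $t_0\in(-T,T)$, the solution $e^{\tau\Delta_g}u_k(\cdot,t_0)$ of the heat equation vanishes in $\cO\times(0,T-t_0)$. By Theorem~\ref{thm:ucp}, it vanishes in $\R^n\times(0,T-t_0)$. Letting $\tau\to0$ gives $u_k(\cdot,t_0)=0$.
\end{proof}

\begin{remark}
The condition $\delta>0$ and the nonintegrality of $\alpha_j-\alpha_k$ are used only in Step~1. When $N=1$, Proposition~\ref{prop:extension} gives $r_1=0$ on $(0,\infty)$ directly, so $\delta=0$ is allowed. The argument therefore also reproves the UCP for a single power acting on $L^2(\R^{n+1})$.
\end{remark}

\section{Inverse problems and proof of global uniqueness}\label{sec:IP}

The orders $s_k$ are distinct numbers in $(0,1)$, so they satisfy Assumption~\ref{orders}. Theorem~\ref{thm:ent}, with all the $u_k$ equal, shows that for every nonempty open set $W\subset\Omega_e$,
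\begin{equation}\label{single}
v\in Y\ \text{ and }\ Pv=0\text{ in }W_T\quad\Longrightarrow\quad v=0 .
\end{equation}
We apply this twice. The second application is the duality argument behind the Runge approximation in \cite{GSU20,LLR20,LLY25}.

\begin{proof}[Proof of Theorem~\ref{thm:IP}]
Let $f\in C_c^\infty((W_1)_T)$, and let $u_f^1,u_f^2$ solve \eqref{forward} with the potentials $V_1,V_2$. Then $u_f^1-u_f^2\in Y$, and by hypothesis $P(u_f^1-u_f^2)=0$ in $(W_2)_T$. So $u_f^1=u_f^2$ by \eqref{single}. Subtracting the two equations gives
\begin{equation}\label{product}
(V_1-V_2)u_f^1=0\qquad\text{in }\Omega_T .
\end{equation}

Let $z\in Y$ be the solution of the transposed problem
\begin{equation}\label{dual}
B_{V_1}(v,z)=\int_{\Omega_T}(V_1-V_2)v\,dV_g\,dt\qquad\text{for all }v\in Y.
\end{equation}
It does not depend on $f$. For $v=u_f^1-f$, the right side of \eqref{dual} is zero by \eqref{product}. Since $B_{V_1}(u_f^1,z)=0$ and $f=0$ in $\Omega_T$, we obtain from \eqref{reversal} that
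\[
0=B_{V_1}(f,z)=\ip{Pf}{z}=\ip{P\check z}{\check f}.
\]
As $f$ is arbitrary, $P\check z=0$ in $(W_1)_T$. Since $\check z\in Y$, \eqref{single} gives $z=0$. Now \eqref{dual}, tested with $v\in C_c^\infty(\Omega_T)$, shows that $V_1=V_2$ in $\Omega_T$.
\end{proof}

\end{document}
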